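\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{subsec}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gsn}{\operatorname{gsn}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bu}{\bullet}

\begin{document}

\title{Shuffle products and higher order Whitehead products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55Q15; secondary: 55Q35, 55P62, 55U10}
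\keywords{Higher Whitehead products, higher homotopy operations, simplicial
spaces, shuffle product, fat wedge}

\begin{abstract}
We give a short proof of the simplicial formula of Basu, Blanc, and Sen for the
rational higher order Whitehead products, and deduce that it holds integrally,
as they conjectured.
\end{abstract}

\maketitle

\section*{Introduction}

The higher order Whitehead products of Hardie and Porter (see \cite{Ha,P}) have
a universal example: the map $w$ attaching the top cell of a product of spheres
to its fat wedge. This map has been studied through Sullivan models
(see \cite{AA,N}), Lie models (see \cite[Ch.~V]{T}), and Adams--Hilton models
(see \cite{Z}). In \cite{BBS}, Basu, Blanc, and Sen placed it in their algebra
of simplicial higher homotopy operations. From a collection $\cS$ of spheres they
build a simplicial space $W_\bu(\cS)$ and a class $\phi_\cS$, using a closed
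formula in ordinary Whitehead products and degeneracies, recalled in
\eqref{eqphi} below. Our purpose is to simplify the proof of the main computation
of that paper, \cite[Proposition 6.21]{BBS}:

\begin{thma}
Let $\cS=(\bS^{p_i+1})_{i=1}^n$, with $n\geq2$ and all $p_i\geq1$. Formula
\eqref{eqphi} defines a rational simplicial space $W_\bu(\cS)$ which resolves the
rational fat wedge $T$ of $\cS$: there is an equivalence
$\|W_\bu(\cS)\|\simeq T$ extending the inclusion of
$W_0(\cS)=\bigvee_i\bS^{p_i+1}$. In the homotopy spectral sequence of
$W_\bu(\cS)$, the class $\phi_\cS$ survives to a non-zero element in filtration
$n-2$, which represents the $n$-th order Whitehead product $w$ (for a suitable
orientation of the top cell).
\end{thma}

The proof in \cite{BBS} expands $d_0\phi_\cS$ in triple Whitehead products,
computes their signs in several cases, and cancels them by the Jacobi identity.
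It then appeals to a collapse theorem for the spectral sequence. We replace these
steps by two observations:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item In the enveloping algebra the formula is a sum of shuffle products, with no
distinction of cases, and it is a cycle because the shuffle product is
associative.
\item To recognize the fat wedge and $w$ we need only compute the degree of one
map, and this degree is read off from a single term of the formula.
\end{enumerate}

The cancellation in (a) is the one which gives $d^2=0$ in Adams' cobar
construction \cite{A}; compare the differentials in \cite{T,Z}. The use of shuffle
products to pass from simplicial to differential algebras is due to Eilenberg and
Mac Lane \cite{EM}, and for Lie algebras to Quillen \cite[I, \S4]{Q}. We use no
result of \cite{BBS}, and no previously known algebraic model of the fat wedge.

The degree computation also works over $\ZZ$. With one further construction, it
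proves the conjecture made in the introduction to \cite{BBS}:

\begin{thmb}
There is a simplicial space $V_\bu(\cS)$, built from integral spheres with
attaching maps in the homotopy classes \eqref{eqphi}, for which Theorem A holds
integrally. In particular $\phi_\cS$ itself, and not just a multiple of it,
represents $w$.
\end{thmb}

\begin{notn}\label{snot}
All spaces are pointed, and the realization $\|W_\bu\|$ of a simplicial space is
its homotopy colimit. A \emph{Moore chain} is an element killed by $d_j$ for all
$j\geq1$; it is a \emph{Moore cycle} if $d_0$ kills it too. For
$I=\{i_1<\dots<i_k\}$ we write $s_I=s_{i_k}\cdots s_{i_1}$.

We use the simplicial sets $S^s=\Delta[s]/\partial\Delta[s]$ and
$D^{s+1}=\Delta[s+1]/\Lambda^{s+1}_0\supset S^s$. For a space $X$ and a pointed
simplicial set $K$, the simplicial space $X\otimes K$ is $X\wedge K_k$ in
dimension $k$, so $\|X\otimes K\|\simeq X\wedge|K|$.

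The homotopy spectral sequence of \cite{BF} has the form
$E^1_{s,t}=\pi_tW_s\Rightarrow\pi_{s+t}\|W_\bu\|$. For any map
$\psi:\bS^t\otimes S^s\to W_\bu$, the class of $\psi_s:\bS^t\to W_s$ is a permanent
cycle representing $\|\psi\|:\bS^{s+t}\to\|W_\bu\|$. This follows by naturality
from the case of the identity map, where $E^1_{s,t}$ is the only non-zero term of
total degree $\leq s+t$.
\end{notn}

\begin{subsec}\textbf{Organization.}
In Section \ref{cam} we recall the formula and show that it is a cycle. In Section
\ref{cfw} we identify the realization, which completes the proof of Theorem A.
Section \ref{cint} is needed only for Theorem B.
\end{subsec}

\section{The attaching maps}\label{cam}

We begin with the construction of \cite[Definition 6.16]{BBS}, written in terms of
Lie algebras.

\begin{subsec}\textbf{Rational spheres.}
By \cite{Q}, the homotopy theory of simply-connected rational spaces is equivalent
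to that of positively graded differential Lie algebras over $\QQ$. Thus commutative
diagrams of Lie algebras give coherent diagrams of spaces, and homotopy limits and
colimits correspond. A free graded Lie algebra with zero differential corresponds
to a wedge of rational spheres, with one $\bS^{p+1}$ for each generator of degree
$p$. In its enveloping algebra, the Whitehead product of elements of degrees $p$
and $p'$ is
\begin{equation}\label{eqwh}
[x,y]=(-1)^{p}\bigl(xy-(-1)^{pp'}yx\bigr).
\end{equation}
\end{subsec}

\begin{defn}
For $\tau\subseteq\{1,\dots,n\}$ let $p_\tau=\sum_{i\in\tau}p_i$. For disjoint sets
$I,J$ of integers, and disjoint $\alpha,\beta\subseteq\{1,\dots,n\}$, put
$$
\sgn(I,J)=\prod_{\substack{i\in I,\ j\in J\\ i>j}}(-1),\qquad
\gsn(\alpha,\beta)=\prod_{\substack{i\in\alpha,\ j\in\beta\\ i>j}}(-1)^{p_ip_j+1}.
$$
Both are multiplicative in each variable, and
\begin{equation}\label{eqswap}
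\sgn(J,I)=(-1)^{|I||J|}\sgn(I,J),\quad
\gsn(\beta,\alpha)=(-1)^{p_\alpha p_\beta+|\alpha||\beta|}\gsn(\alpha,\beta).
\end{equation}
\end{defn}

\begin{defn}\label{dres}
For each non-empty $\tau$, take a generator $\iota_\tau$ of degree $p_\tau$ in
simplicial dimension $|\tau|-1$. Let $L^\tau_k$ be the free graded Lie algebra on
the $k$-dimensional elements $s_I\iota_\rho$ with $\rho\subseteq\tau$, and
$L^{\partial\tau}_k$ the subalgebra generated by those with $\rho\neq\tau$. The
face maps are determined by $d_j\iota_\tau=0$ for $j\geq1$ and
$d_0\iota_\tau=\phi_\tau$, where
\begin{equation}\label{eqphi}
\phi_\tau=\sum_{(\alpha,\beta)}(-1)^{p_\alpha+|\beta|}\gsn(\alpha,\beta)
\sum_{(I,J)}\sgn(I,J)\,[s_I\iota_\alpha,s_J\iota_\beta].
\end{equation}
Here $(\alpha,\beta)$ runs over the partitions of $\tau$ into two non-empty sets
with $|\alpha|\geq|\beta|$, and with $\min\tau\in\alpha$ in case of equality. The
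pair $(I,J)$ runs over the partitions of $\{0,\dots,|\tau|-3\}$ with
$|I|=|\beta|-1$.

This defines simplicial Lie algebras, by induction on $|\tau|$, provided each
$\phi_\tau$ is a Moore cycle in $L^{\partial\tau}_\bu$. We write $W^\tau_\bu$ and
$W^{\partial\tau}_\bu$ for the corresponding rational simplicial spaces. For
$\tau=\{1,\dots,n\}$ we set $W_\bu(\cS)=W^{\partial\tau}_\bu$ and
$\phi_\cS=\phi_\tau$.
\end{defn}

\begin{remark}
The definition in \cite{BBS} also lists a sphere for $\tau=\{1,\dots,n\}$. It is
left out in the proof there, and must be, since it kills $\phi_\cS$. If it is kept,
the realization is the product of the spheres, by Proposition \ref{pmain}.
\end{remark}

\begin{subsec}\label{sshuffle}\textbf{The shuffle product.}
Let $U_\bu$ be a simplicial associative algebra, with $\partial=\sum_j(-1)^jd_j$.
For $x\in U_a$ and $y\in U_b$ let
$$
x*y=\sum_{(I,J)}\sgn(I,J)\,(s_Ix)(s_Jy),
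$$
summed over the partitions of $\{0,\dots,a+b-1\}$ with $|I|=b$. This is
$(-1)^{ab}$ times the usual shuffle product, which is associative and is a chain
map (see \cite[\S5]{EM}). Hence $*$ is associative, and
\begin{equation}\label{eqleib}
\partial(x*y)=x*\partial y+(-1)^b\,\partial x*y .
\end{equation}

Moreover, if $x$ and $y$ are Moore chains, so is $x*y$. To see this, fix $j\geq1$.
The terms in which one of $j-1,j$ lies in $I$ and the other in $J$ cancel in pairs
under $d_j$, by interchanging these two indices. In any other term, $I$ or $J$
contains neither index. Then $d_j$ moves past the corresponding degeneracies and
acts on $x$ or $y$ as some $d_{j'}$ with $j'\geq1$.
\end{subsec}

\begin{prop}\label{pcycle}
Each $\phi_\tau$ is a Moore cycle.
\end{prop}

\begin{proof}
By induction $L^{\partial\tau}_\bu$ is a simplicial Lie algebra, and we compute in
its enveloping algebra. Put
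$\varepsilon(\alpha,\beta)=(-1)^{|\beta|}\gsn(\alpha,\beta)$. By \eqref{eqwh} and
\eqref{eqswap}, the summand of \eqref{eqphi} indexed by $(\alpha,\beta)$ is
\begin{multline*}
\varepsilon(\alpha,\beta)\bigl(\iota_\alpha*\iota_\beta-
(-1)^{p_\alpha p_\beta+(|\alpha|-1)(|\beta|-1)}\iota_\beta*\iota_\alpha\bigr)\\
=\varepsilon(\alpha,\beta)\,\iota_\alpha*\iota_\beta+
\varepsilon(\beta,\alpha)\,\iota_\beta*\iota_\alpha .
\end{multline*}
Therefore
$$
\phi_\tau=\sum_{\tau=\alpha\sqcup\beta}\varepsilon(\alpha,\beta)\,
\iota_\alpha*\iota_\beta ,
$$
summed over \emph{all} ordered partitions into two non-empty sets. This is a Moore
chain by \S\ref{sshuffle}. By \eqref{eqleib} and associativity,
$d_0\phi_\tau=\partial\phi_\tau$ is the sum, over the ordered partitions
$\tau=\alpha\sqcup\beta\sqcup\gamma$, of $\iota_\alpha*\iota_\beta*\iota_\gamma$
times
$$
\varepsilon(\alpha,\beta\sqcup\gamma)\,\varepsilon(\beta,\gamma)
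+(-1)^{|\gamma|-1}\varepsilon(\alpha\sqcup\beta,\gamma)\,\varepsilon(\alpha,\beta).
$$
The first summand is
$(-1)^{|\beta|}\gsn(\alpha,\beta)\gsn(\alpha,\gamma)\gsn(\beta,\gamma)$, and the
second is its negative.
\end{proof}

\section{The fat wedge}\label{cfw}

In this section spheres, cells, and homology are taken over $R=\QQ$. The arguments
apply equally to $R=\ZZ$, as we shall need in Section \ref{cint}.

\begin{subsec}\textbf{Degrees.}
Let $P=T\cup_we^N$ be a product of two or more simply-connected spheres, with fat
wedge $T$. The relative Hurewicz theorem gives $\pi_N(P,T)\cong H_N(P,T)\cong R$,
generated by the top cell. Therefore:
\begin{equation}\label{eqdeg}
\text{if $g:(\bD^N,\bS^{N-1})\to(P,T)$ has degree $c$, then
$g|_{\bS^{N-1}}=c\cdot w$.}
\end{equation}
For two spheres, $w$ is up to sign the Whitehead product of the two inclusions,
which has infinite order.
\end{subsec}

\begin{lemma}\label{ltwo}
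Let $a,b\geq2$, let $A_\bu=\bS^a\otimes S^s$, and regard $B=\bS^b$ as a constant
simplicial space. Suppose that $\psi:\bS^{a+b-1}\otimes S^s\to A_\bu\vee B$ becomes
null in $A_\bu\times B$. If $\psi_s=c\,[\iota^a,\iota^b]$ in $\bS^a\vee\bS^b$, then
$\|\psi\|=\pm c\,[\iota^{a+s},\iota^b]$ in $\bS^{a+s}\vee\bS^b$.
\end{lemma}

\begin{proof}
A nullhomotopy extends $\psi$ to a map of pairs
$$
g:(\bD^{a+b}\otimes S^s,\ \bS^{a+b-1}\otimes S^s)\to(A_\bu\times B,\ A_\bu\vee B),
$$
and $g_s$ has degree $\pm c$ by \eqref{eqdeg}. Both pairs have quotient
$\bS^{a+b}\otimes S^s$. So for each of them the normalized $E^1$-term of the
homology spectral sequence is a single copy of $R$, namely $H_{a+b}$ in simplicial
dimension $s$. Thus $\|g\|$ has the same degree as $g_s$, and we apply
\eqref{eqdeg} again.
\end{proof}

\begin{subsec}\label{scells}\textbf{Cells and retractions.}
Write $\bS_i=\bS^{p_i+1}$ and $P^\tau=\prod_{i\in\tau}\bS_i$, with fat wedge
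$T^\tau$ and attaching map $w_\tau$. Put $Y^\tau=\|W^\tau_\bu\|$,
$Y^{\partial\tau}=\|W^{\partial\tau}_\bu\|$, and $m=|\tau|$. Definition \ref{dres}
has two immediate consequences:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For $m\geq2$, the Moore cycle $\phi_\tau$ is a map
$\bS^{p_\tau+1}\otimes S^{m-2}\to W^{\partial\tau}_\bu$, and $W^\tau_\bu$ is
obtained by attaching $\bS^{p_\tau+1}\otimes D^{m-1}$ along it. So $Y^\tau$ is
obtained from $Y^{\partial\tau}$ by attaching one cell of dimension
$N=p_\tau+m$ along $\|\phi_\tau\|$.
\item Every term of $\phi_\rho$ involves every $i\in\rho$. So for
$\sigma\subseteq\tau$, killing the generators $\iota_\rho$ with
$\rho\not\subseteq\sigma$ defines a retraction
$r_\sigma:W^\tau_\bu\to W^\sigma_\bu$.
\end{enumerate}

Since $W^{\{i\}}_\bu$ is constant at $\bS_i$, the retractions $r_{\{i\}}$ define
maps $h^\tau:Y^\tau\to P^\tau$, compatible with inclusions of subsets. For
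$\sigma\subsetneq\tau$, the $W^\sigma_k$ are subwedges covering
$W^{\partial\tau}_k$, and the $P^\sigma$ are subcomplexes covering $T^\tau$. Both
unions are homotopy colimits over the poset of proper subsets of $\tau$. Hence
$h^\tau$ is a map of pairs $(Y^\tau,Y^{\partial\tau})\to(P^\tau,T^\tau)$, and
$Y^{\partial\tau}\to T^\tau$ is an equivalence whenever all these $h^\sigma$ are.
We write $\deg h^\tau\in R$ for the degree on the top cell.
\end{subsec}

\begin{prop}\label{pmain}
For each non-empty $\tau$, the map $h^\tau$ is an equivalence of degree $\pm1$. If
$|\tau|\geq2$, it restricts to an equivalence $Y^{\partial\tau}\simeq T^\tau$ which
takes $\|\phi_\tau\|$ to $\pm w_\tau$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. For $m\geq2$, the inductive
hypothesis and \S\ref{scells} give $Y^{\partial\tau}\simeq T^\tau$. Put
$i=\max\tau$ and $\sigma=\tau\setminus\{i\}$, and let
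$$
A_\bu=W^\sigma_\bu/W^{\partial\sigma}_\bu=\bS^{p_\sigma+1}\otimes S^{m-2},
\qquad B=\bS_i .
$$

\noindent\textbf{Step I.}\ Killing all generators except $\iota_\sigma$ and
$\iota_{\{i\}}$ defines a map $q:W^{\partial\tau}_\bu\to A_\bu\vee B$. Indeed, for
$\rho\subsetneq\tau$ the element $\phi_\rho$ does not involve $\iota_\sigma$, so
$q\phi_\rho=r_{\{i\}}\phi_\rho=0$. Just one term of \eqref{eqphi} survives:
\begin{equation}\label{eqone}
q\phi_\tau=c\,[\iota_\sigma,\,s_{m-3}\cdots s_0\iota_{\{i\}}],
\end{equation}
with $c=\pm1$. The retractions $r_\sigma$ and $r_{\{i\}}$ extend $q$ to a map of
pairs
$$
\bar q:(W^\tau_\bu,W^{\partial\tau}_\bu)\to(A_\bu\times B,\ A_\bu\vee B),
$$
which kills $\iota_\tau$, and hence $\phi_\tau$. By Lemma \ref{ltwo},
$\|q\|\circ\|\phi_\tau\|$ is $\pm c$ times the Whitehead product in
$\|A_\bu\|\vee B$. So $\|\bar q\|$ has degree $\pm c$ on the top cell, by
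\eqref{eqdeg}.

\smallskip
\noindent\textbf{Step II.}\ The fat wedges involved have dimension at most $N-2$,
so degrees may be computed in the absolute homology group $H_N$. Both $\|\bar q\|$
and $h^\tau$ factor through
$$
(r_\sigma,r_{\{i\}}):Y^\tau\to Y^\sigma\times B .
$$
For $\|\bar q\|$, this is followed on the first factor by the map
$Y^\sigma\to\|A_\bu\|$ pinching onto the top cell, which has degree $1$. For
$h^\tau$, it is followed by $h^\sigma$. Therefore
\begin{equation}\label{eqrec}
\deg h^\tau=\pm c\cdot\deg h^\sigma .
\end{equation}
Thus $\deg h^\tau=\pm1$. By the five lemma $h^\tau$ is a homology isomorphism of
simply-connected spaces, and so an equivalence. It takes $\|\phi_\tau\|$ to
$\pm w_\tau$ by \eqref{eqdeg}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\tau=\{1,\dots,n\}$. By Proposition \ref{pcycle}, $W_\bu(\cS)$ is defined. By
Proposition \ref{pmain} and \S\ref{snot}, its realization is $T$, and $\phi_\cS$
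is a permanent cycle representing $\pm w$.

If $\phi_\cS$ were zero in $E^\infty$, then $\|\phi_\cS\|$ would have filtration
less than $n-2$. So would its image under $\|q\|$, which is the Whitehead product
in $\|A_\bu\|\vee B$, up to sign. But $A_k=\ast$ for $k<n-2$, so every class of
such filtration comes from the retract $B$, and the Whitehead product does not.
\end{proof}

\section{The integral formula}\label{cint}

Over $\ZZ$, a Moore cycle in $\pi_*V_\bu$ need not come from a map of simplicial
spaces. We therefore construct the attaching maps first, as words in free groups,
and compare them with \eqref{eqphi} afterwards. The words come from a free
simplicial group modelling the torus, as in \cite{K}. The idea of substituting
spheres for the letters of a word which vanishes when any letter is deleted is
taken from Cohen's work \cite{C}.

Let $F(X)$ denote the reduced free group on a pointed set or simplicial set $X$,
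and $B$ the classifying space functor, so that $BF(X)\simeq\Sigma X$
(see \cite[V, \S6]{GJ}). If $G_\bu$ is a free simplicial group, $BG_\bu$ is the
realization of the wedges of circles $BG_k$. Thus the constructions of
\S\ref{scells} make sense for such groups, with all $p_i=0$.

\begin{lemma}\label{ltorus}
There are free simplicial groups $G^\tau_\bu$, defined as in \S\ref{dres} by
generators $g_\rho$ in dimension $|\rho|-1$ and Moore cycles
$d_0g_\rho=u_\rho\in G^{\partial\rho}_{|\rho|-2}$, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $r_\sigma u_\tau=1$ for all $\sigma\subsetneq\tau$, so that the retractions
$r_\sigma$ extend to $G^\tau_\bu$;
\item the map $G^\tau_\bu\to\prod_{i\in\tau}G^{\{i\}}_\bu=\ZZ^\tau$ is a weak
equivalence.
\end{enumerate}
At each stage of the construction, $u_\tau$ may be replaced by its inverse.
\end{lemma}

\begin{proof}
For $m=|\tau|=2$ take the commutator of the two generators. For $m\geq3$, by
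induction and \S\ref{scells}, $BG^{\partial\tau}_\bu$ is the fat wedge of $m$
circles. Let $u$ be a Moore $(m-2)$-cycle representing the attaching map of the
top cell of the torus. Attaching $g_\tau$ along $u$, or along its inverse, yields
the torus, and so gives (ii).

For $\sigma\subsetneq\tau$, the cycle $r_\sigma u$ lies in $G^\sigma_\bu$, and is
null-homotopic by (ii), since $m-2\geq1$. So we may replace $u$ by
$u\cdot(r_\sigma u)^{-1}$, which is killed by $r_\sigma$. Do this for each $\sigma$
in turn. Since the $r_\sigma$ commute, the resulting cycle satisfies (i).
\end{proof}

\begin{subsec}\textbf{Substitution.}
Given pointed sets $X=(X_1,\dots,X_n)$, put $X_\rho=\bigwedge_{i\in\rho}X_i$. Let
$G^\tau_k(X)$ be the free product of one copy of $F(X_\rho)$ for each generator
$s_Ig_\rho$ of $G^\tau_k$. Each $x\in\prod_iX_i$ determines homomorphisms
$x_*:G^\tau_k\to G^\tau_k(X)$, sending a generator to the image of $x$ in the
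corresponding copy of $X_\rho$.

By (i), $x_*u_\rho$ depends only on the image of $x$ in $X_\rho$, and is trivial if
that image is the basepoint. Hence there is a unique simplicial group structure on
$G^\tau_\bu(X)$ making all the $x_*$ simplicial. It is natural in $X$, and has
retractions $r_\sigma$ as before.
\end{subsec}

\begin{lemma}\label{lsubst}
The map $h:G^\tau_\bu(X)\to\prod_{i\in\tau}F(X_i)$ given by the retractions is a
weak equivalence.
\end{lemma}

\begin{proof}
This is clear for $|\tau|=1$. Otherwise, by induction, $BG^{\partial\tau}_\bu(X)$
is naturally equivalent to the fat wedge of the spaces $BF(X_i)$, which are wedges
of circles. Their product is obtained from this fat wedge by attaching, along
$x_*$, a copy of the top cell of the torus for each non-basepoint $x\in X_\tau$.
In the same way $BG^\tau_\bu(X)$ is obtained from $BG^{\partial\tau}_\bu(X)$ by
attaching copies of the top cell of $BG^\tau_\bu$. Since $h$ commutes with the maps
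$x_*$, the claim follows from Lemma \ref{ltorus}(ii).
\end{proof}

To identify the attaching maps we use the following consequence of Theorem A. Call
an iterated bracket of generators
$s_{I_1}\iota_{\rho_1},\dots,s_{I_\ell}\iota_{\rho_\ell}$ \emph{multilinear} if
$\tau=\rho_1\sqcup\dots\sqcup\rho_\ell$.

\begin{lemma}\label{lunique}
Let $m=|\tau|\geq2$. Any Moore cycle $z\in L^{\partial\tau}_{m-2}$ which is a linear
combination of multilinear brackets is a rational multiple of $\phi_\tau$.
\end{lemma}

\begin{proof}
The cycle $z$ defines a map $\bS^{p_\tau+1}\otimes S^{m-2}\to W^{\partial\tau}_\bu$
which is killed by $r_\sigma$ for all $\sigma\subsetneq\tau$. So
$\|z\|\in\pi_*T^\tau$ vanishes in $P^\tau$, and is a multiple of $w_\tau$ by
\eqref{eqdeg}. By Proposition \ref{pmain}, after subtracting a multiple of
$\phi_\tau$ we may assume that $z$ is zero in $E^\infty$. We must show that $z=0$.

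The $r_\sigma$ act on the spectral sequence as commuting idempotents, so their
common kernel is a direct summand, which contains $z$. In $E^1_{k,t}$ this summand
is spanned by the brackets involving every $i\in\tau$. It is therefore zero for
$t\leq p_\tau$, and spanned by the multilinear brackets for $t=p_\tau+1$. Hence $z$
can only be hit by $d^1$, from multilinear brackets in dimension $m-1$.

In such a bracket, $I_j$ omits $|\rho_j|-1$ of the $m-1$ possible indices. These
numbers add up to $m-\ell\leq m-2$, so some index lies in every $I_j$, and the
bracket is degenerate. Thus the Moore cycle $z$ is degenerate, and so is zero.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply the substitution dimensionwise to the simplicial sets $X_i=S^{p_i}$, and set
$V^\tau_k=BG^\tau_k(X)$ and $V^{\partial\tau}_k=BG^{\partial\tau}_k(X)$. Then
$V^\tau_k$ is equivalent to a wedge of integral spheres $\bS^{p_\rho+1}$, one for
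each generator $s_I\iota_\rho$ of $L^\tau_k$. Properties (a) and (b) of
\S\ref{scells} hold for $V^\tau_\bu$, with the map induced by $u_\tau$ in place of
$\phi_\tau$.

Lemma \ref{lsubst} applies in each dimension of $X$. Passing to diagonals, we see
that every $h^\tau:\|V^\tau_\bu\|\to P^\tau$ is an equivalence. Hence
$\|V^{\partial\tau}_\bu\|\simeq T^\tau$, $\deg h^\tau=\pm1$, and
$\|u_\tau\|=\pm w_\tau$.

Let $z_\tau\in\pi_{p_\tau+1}V^{\partial\tau}_{m-2}$ be the class of $u_\tau$, where
$m=|\tau|\geq2$. We show by induction that $u_\tau$ can be chosen so that
$z_\tau=\phi_\tau$. If this holds for all proper subsets of $\tau$, then
$\pi_{*+1}V^{\partial\tau}_\bu\otimes\QQ=L^{\partial\tau}_\bu$.

By Hilton's Theorem \cite{Hi}, $\pi_{p_\tau+1}V^{\partial\tau}_{m-2}$ is the direct
sum of groups $\pi_{p_\tau+1}\bS^{d+1}$, one for each basic Whitehead product of
degree $d$ in the generators. The common kernel of the $r_\sigma$
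$(\sigma\subsetneq\tau)$ is the sum over the products which involve every
$i\in\tau$. These have $d\geq p_\tau$, with equality only for the multilinear ones.
So this kernel is free abelian on the multilinear basic products, and embeds in
$L^{\partial\tau}_{m-2}$.

It contains both $z_\tau$ and $\phi_\tau$, so by Lemma \ref{lunique} we have
$z_\tau=\lambda\phi_\tau$ for some $\lambda\in\QQ$. Thus \eqref{eqone} holds for
$z_\tau$, with the integer $c=\pm\lambda$. Steps I and II of the proof of
Proposition \ref{pmain} now give \eqref{eqrec} for $V^\tau_\bu$. Both degrees there
are $\pm1$, so $\lambda=\pm1$. Inverting $u_\tau$ if necessary, we obtain
$z_\tau=\phi_\tau$.

Finally, put $V_\bu(\cS)=V^{\partial\tau}_\bu$ for $\tau=\{1,\dots,n\}$. By
\S\ref{snot}, $\phi_\cS$ is a permanent cycle representing $\|u_\tau\|=\pm w$. It
is non-zero in $E^\infty$ by the argument given for Theorem A.
\end{proof}

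\end{document}
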